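\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\vecx}{\underline{x}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bL}{\boldsymbol{\Lambda}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
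\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{The length conjecture holds in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iyengar, Ma, and Walker conjectured that a nonzero module of finite projective dimension over a local ring $R$ has length at least the multiplicity $e(R)$. We prove this for rings of dimension at most three that contain a field, and we show that equality holds only for the quotient of $R$ by a minimal reduction of the maximal ideal. Three is the first dimension in which the length of such a module can be smaller than its Dutta multiplicity, so it is the first dimension out of reach of the estimate behind the recent proof of Lech's conjecture. We place eight times the Dutta multiplicity between $\beta(M)e(R)$ and $\beta(M)\ell(M)$, where $\beta(M)$ is the total Betti number. The upper bound is the main new step. It holds in every characteristic and comes from comparing the second and third symmetric powers of a free resolution. No Ulrich modules are needed.
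\end{abstract}

\maketitle

\section{Introduction}

We prove the length conjecture of Iyengar, Ma, and Walker for three-dimensional local rings containing a field. The result is new even when the ring is the localization of a standard graded algebra.

The conjecture grew out of Lech's question \cite{L} of whether $e(R)\le e(S)$ for every flat local map $R\to S$. The main approach to that question was through Ulrich modules and, more recently, Ma's weakly lim Ulrich sequences \cite{M}. Using these tools, Iyengar, Ma, and Walker were led to two statements about a single ring.

\begin{conj}[Length conjecture \cite{IMW1}]\label{conj:length}
If $M$ is a nonzero module of finite projective dimension over a local ring $R$, then $\ell(M)\ge e(R)$.
\end{conj}

\begin{conj}[\cite{IMW1}]\label{conj:dutta}
Let $R$ be a local ring of dimension $d$, and let $F$ be a complex of finite free modules in degrees $0,\dots,d$ whose homology is nonzero and of finite length. Then the Dutta multiplicity of $F$ satisfies $\chi_\infty(F)\ge e(R)$.
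\end{conj}

Ulrich modules cannot settle these conjectures in general. Yhee \cite{Y} constructed complete local domains having neither Ulrich modules nor weakly lim Ulrich sequences, and Iyengar, Ma, Walker, and Zhuang \cite{IMWZ} then found Cohen--Macaulay rings with no Ulrich modules. Lech's conjecture was proved by a different method in a 2026 preprint of OpenAI \cite{OAI}, which also proves Conjecture \ref{conj:dutta} for complete domains of positive characteristic. Conjecture \ref{conj:length} has remained open. The principal known cases are:
\begin{enumerate}
\item rings of dimension at most one, and strict complete intersections \cite{IMW1};
\item two-dimensional rings for which $\Proj(\gr_\m R)$ is geometrically reduced \cite{IMW2};
\item cases in which $\ell(M)=\chi_\infty(M)$ and Conjecture \ref{conj:dutta} is known, such as complete intersections and rings of dimension two in positive characteristic \cite{IMW1}, \cite{OAI}; see also \cite{KC}.
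\end{enumerate}
In all of these cases length agrees with Dutta multiplicity. This agreement ends in dimension three. Starting from the example of Dutta, Hochster, and McLaughlin \cite{DHM}, Roberts \cite{R3} obtained a three-dimensional Cohen--Macaulay ring with a module of finite projective dimension that has length $29$ and Dutta multiplicity $30$. A lower bound on $\chi_\infty(M)$ therefore does not by itself bound $\ell(M)$. Our main result is that the conjecture holds nonetheless.

\begin{alphthm}\label{thm:A}
Let $(R,\m)$ be a local ring of dimension at most three containing a field, and let $M$ be a nonzero $R$-module of finite projective dimension. Then
\[
\ell(M)\ge e(R).
\]
Equality holds if and only if $R$ is Cohen--Macaulay and $M\cong R/(\vecx)$ for a system of parameters $\vecx$ that generates a reduction of $\m$.
\end{alphthm}

It follows that $e(M)\ge e(R)$ for every perfect module of grade at most three over a Cohen--Macaulay local ring containing a field, whatever the dimension of the ring (Corollary \ref{cor:perfect}).

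Theorem \ref{thm:A} is the combination of two inequalities in which the total Betti number $\beta(M)$ appears and then cancels. The first one limits how far the length can fall below the Dutta multiplicity. It needs no hypothesis on the characteristic.

\begin{alphthm}\label{thm:B}
Let $R$ be a local ring of dimension three, and let $M$ be a nonzero module of finite length and finite projective dimension. Then
\[
8\chi_\infty(M)\le \beta(M)\,\ell(M),
\]
with equality if and only if $M\cong R/(\vecx)$ for a system of parameters $\vecx$.
\end{alphthm}

The closest earlier result is Walker's proof of the total rank conjecture \cite{W}, from which we take the idea of using Adams operations. When $2$ is invertible, Walker bounds the Euler characteristic of the second Adams operation on the resolution of $M$ by $\beta(M)\ell(M)$. In dimension three this reads $8\chi_\infty(M)\le(2\beta(M)-8)\ell(M)$, which misses Theorem \ref{thm:B} by a factor tending to two. We recover this factor by bringing in the third symmetric power. We cut the resolution into its two ends and splice together Koszul complexes built on each. This gives one identity in degree two and one in degree three. We then bound the homology of the wrong sign in degree three by the homology in degree two, removing the generators of $M$ one at a time.

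The second inequality is a form of Conjecture \ref{conj:dutta} that takes all the Betti numbers into account.

\begin{alphthm}\label{thm:C}
Let $R$ and $M$ be as in Theorem \ref{thm:B}, and assume that $R$ contains a field. Then
\[
\beta(M)\,e(R)\le 8\chi_\infty(M).
\]
\end{alphthm}

For standard graded rings of positive characteristic, Theorem \ref{thm:C} is due to Iyengar, Ma, and Walker \cite{IMW1}. Our proof follows the method of \cite[Section 2]{OAI}, which twists a complex on a blowup by one of the vector bundles of Eisenbud and Schreyer \cite{ES}. There the bundle is chosen so as to isolate the zeroth Betti number. We need a different bundle, so we give the argument in full, and we do not use any result of \cite{OAI}.

We prove Theorem \ref{thm:B} in Section \ref{sec:upper}, Theorem \ref{thm:C} in Section \ref{sec:lower}, and Theorem \ref{thm:A} in Section \ref{sec:main}. We do not settle Conjecture \ref{conj:length} in mixed characteristic or in dimension four and higher; see Remark \ref{rem:open}.

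\section{Preliminaries}

This section collects the facts we need on duality, symmetric powers of complexes, and Dutta multiplicity. Local rings are commutative and Noetherian. Complexes are indexed homologically, and a \emph{finite free complex} is a bounded complex of finitely generated free modules.

\subsection*{Notation}
Let $(R,\m,k)$ be a local ring, $M$ an $R$-module, and $P$ a complex.
\begin{itemize}
\item $\ell(M)$ is the length of $M$, and $e(R)$ is the Hilbert--Samuel multiplicity of $R$.
\item $\beta(M)$ is the sum of the Betti numbers of $M$.
\item $\chi(P)=\sum_i(-1)^i\ell(H_i(P))$, when the homology has finite length.
\item $(-)^*=\Hom_R(-,R)$, and $P[j]$ is the shift with $P[j]_i=P_{i-j}$.
\item If $P$ is a finite free complex given in degrees $0,\dots,L$, then $P^\dagger=P^*[L]$ is its dual, placed in the same degrees.
\item $\simeq$ denotes homotopy equivalence. For finite free complexes this is the same as quasi-isomorphism.
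\end{itemize}
If $E$ is a finite free complex and $P$ has finite length homology, then filtering $E$ by its terms gives
\begin{equation}\label{eq:rank}
\chi(E\otimes P)=\Big(\sum_i(-1)^i\rank E_i\Big)\chi(P).
\end{equation}

\subsection{Modules of finite length and finite projective dimension}
Suppose that $R$ has dimension $d$ and has a nonzero module $M$ of finite length and finite projective dimension. Then $R$ is Cohen--Macaulay by the New Intersection Theorem \cite{R1}, and the minimal free resolution $F$ of $M$ has length $d$. The complex $F^\dagger$ is the minimal free resolution of
\[
M^\dagger\coloneqq\Ext^d_R(M,R).
\]
There is a flat local map $R\to R'$ such that $\m R'$ is the maximal ideal of $R'$, and $R'$ is complete with infinite residue field. Base change along it preserves $e(R)$, $\ell(M)$, $\ell(M^\dagger)$, and the Betti numbers of $M$.

\begin{prop}\label{prop:duality}
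Let $R$ be a Cohen--Macaulay local ring of dimension $d$ with canonical module $\omega$. Let $C$ be a finite free complex in degrees $0,\dots,L$ with finite length homology. Then
\[
\ell(H_i(C))=\ell\big(H_{L-d-i}(C^\dagger\otimes\omega)\big)\quad\text{for all } i.
\]
In particular, $H_i(C)=0$ for $i>L-d$, and $\ell(M^\dagger\otimes\omega)=\ell(M)$ for $M$ as above.
\end{prop}

\begin{proof}
If $X$ has finite length, then $\Ext^j_R(X,\omega)$ vanishes for $j\ne d$ and has length $\ell(X)$ for $j=d$. Hence $H^{i+d}(\Hom_R(C,\omega))\cong\Ext_R^d(H_i(C),\omega)$ has the same length as $H_i(C)$. The left side is $H_{L-d-i}(C^\dagger\otimes\omega)$.
\end{proof}

\subsection{Koszul complexes and symmetric powers}

\begin{definition}
Let $\varphi\colon G\to W$ be a map of finite free modules. For $j\ge0$, let $K_j(\varphi)$ be the $j$-th graded strand of the Koszul complex of $\varphi$ over $\Sym(W)$, that is,
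\[
0\to\Lambda^jG\to\Lambda^{j-1}G\otimes W\to\cdots\to G\otimes\Sym^{j-1}W\to\Sym^jW\to0,
\]
placed in degrees $j,\dots,0$.
\end{definition}

If $\varphi$ is surjective, then $K_j(\varphi)\simeq(\Lambda^j\ker\varphi)[j]$. So if $\coker\varphi$ has finite length and $N$ is finitely generated, then $H_i(K_j(\varphi)\otimes N)$ has finite length for all $i<j$.

For a finite free complex $P$ in nonnegative degrees, let $\bS^jP$ and $\bL^jP$ be its derived symmetric and exterior powers in the sense of Dold and Puppe \cite{DP}. These are again finite free complexes. The following properties hold in every characteristic; see \cite{DP}, \cite[I.4.3]{I}, and \cite{Ko}.

\begin{prop}\label{prop:DP}
Let $j\ge1$.
\begin{enumerate}[label=(\alph*)]
\item The functors $\bS^j$ and $\bL^j$ preserve homotopy equivalences and commute with localization. In particular, they preserve the property of having finite length homology.
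\item If $P$ is the complex $\varphi\colon G\to W$ in degrees $1$ and $0$, then $\bS^jP\simeq K_j(\varphi)$ and $\bL^jP\simeq K_j(\varphi^*)^\dagger$.
\item $\bS^j(P[1])\simeq(\bL^jP)[j]$.
\item If $0\to P'\to P\to P''\to0$ is an exact sequence of finite free complexes in nonnegative degrees, then $\bS^jP$ has a filtration whose successive quotients are homotopy equivalent to $\bS^{j-i}P'\otimes\bS^iP''$ for $i=0,\dots,j$. Its first step is the subcomplex $\bS^jP'$.
\end{enumerate}
\end{prop}

\subsection{Dutta multiplicity}
Let $R$ be a complete local ring of dimension $d$. Let $K_0^\m(R)$ be the Grothendieck group of finite free complexes with finite length homology. Gillet and Soul\'e \cite{GS} define operations on this group by $\lambda^j[P]=[\bL^jP]$. The Adams operations $\psi^j$ are then given by Newton's formula
\begin{equation}\label{eq:newton}
\psi^j-\psi^{j-1}\lambda^1+\cdots+(-1)^{j-1}\psi^1\lambda^{j-1}+(-1)^jj\lambda^j=0.
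\end{equation}
For $P$ in $K_0^\m(R)$, put $\chi^{(i)}(P)=\ch_i(P)(\tau_i(R))\in\mathbb{Q}$. Here $\ch_i$ is the $i$-th local Chern character and $\tau_i(R)$ is the $i$-dimensional component of the Todd class of $R$.

\begin{prop}\label{prop:chern}
With this notation:
\begin{enumerate}[label=(\alph*)]
\item \cite[Chapter 18]{F} $\chi(P)=\sum_{i=0}^d\chi^{(i)}(P)$ and $\chi^{(i)}(P^*)=(-1)^i\chi^{(i)}(P)$.
\item \cite{KR} $\chi^{(i)}(\psi^jP)=j^i\chi^{(i)}(P)$.
\item \cite[Chapter 12]{R4} If $R$ has characteristic $p$ and $P^{[q]}$ is the base change of $P$ along the $q$-th power map, where $q$ is a power of $p$, then $\chi^{(i)}(P^{[q]})=q^i\chi^{(i)}(P)$.
\item \cite{R2} If $R$ is Cohen--Macaulay and $d\ge2$, then $\chi^{(0)}(P)=\chi^{(1)}(P)=0$.
\end{enumerate}
\end{prop}

\begin{definition}
The \emph{Dutta multiplicity} of $P$ is $\chi_\infty(P)=\chi^{(d)}(P)$. In characteristic $p$, it equals $\lim_q\chi(P^{[q]})/q^d$. For a module $M$ of finite length and finite projective dimension, $\chi_\infty(M)$ is the Dutta multiplicity of its minimal free resolution. If $R$ is not complete, we first pass to the completion.
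\end{definition}

\begin{lemma}\label{lem:euler}
Let $R$ be a complete local ring of dimension three. Let $F$ be the minimal free resolution of a nonzero module $M$ of finite length and finite projective dimension. Then
\[
2\chi_\infty(M)=\ell(M)+\ell(M^\dagger)
\quad\text{and}\quad
\chi(\bS^jF)=\binom{j+1}{2}\ell(M)+\binom j2\ell(M^\dagger)\quad\text{for } j\ge1.
\]
\end{lemma}

\begin{proof}
Put $a=\chi^{(3)}(F)$ and $\alpha=\chi^{(2)}(F)$. Since $\chi(F^*)=-\ell(M^\dagger)$, Proposition \ref{prop:chern} gives $\ell(M)=a+\alpha$ and $\ell(M^\dagger)=a-\alpha$. This proves the first formula.

A finite free complex with finite length homology has alternating rank zero. So by \eqref{eq:rank}, $\chi$ vanishes on any product of two classes in $K_0^\m(R)$. Exactness of the Koszul complex of an identity map gives the relation $\sum_{i=0}^j(-1)^i[\bL^iF\otimes\bS^{j-i}F]=0$. Applying $\chi$ to this relation and to \eqref{eq:newton}, we find
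\[
\chi(\bS^jF)=(-1)^{j-1}\chi(\bL^jF)=\tfrac1j\,\chi(\psi^jF)=j^2a+j\alpha.
\]
Substituting for $a$ and $\alpha$ gives the second formula.
\end{proof}

In particular, in dimension three $\chi_\infty(M)$ is also preserved by the base change $R\to R'$ described above.

\section{Length bounds Dutta multiplicity from above}\label{sec:upper}

We begin with an estimate for the low homology of Koszul strands. It concerns an arbitrary presentation matrix, and finite projective dimension plays no role in it.

\begin{definition}
Let $R$ be a local ring, $N$ a finitely generated $R$-module, and $\varphi\colon G\to W$ a map of finite free modules whose cokernel has finite length. We set
\begin{align*}
s(\varphi,N)&=\ell\big(H_0(K_2(\varphi)\otimes N)\big),\\
h(\varphi,N)&=\ell\big(H_1(K_2(\varphi)\otimes N)\big),\\
\sigma(\varphi,N)&=\ell\big(H_1(K_3(\varphi)\otimes N)\big)-\ell\big(H_0(K_3(\varphi)\otimes N)\big).
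\end{align*}
\end{definition}

\begin{lemma}\label{lem:flag}
Let $n=\rank W\ge1$ and $L=\ell(\coker\varphi\otimes N)$. Write $s,h,\sigma$ for the three invariants of $(\varphi,N)$. Then
\[
s\le\frac{n+1}{2}\,L
\qquad\text{and}\qquad
\sigma\le n(h-s)+\frac{n^2-1}{3}\,L.
\]
\end{lemma}

\begin{proof}
Choose a basis $w_1,\dots,w_n$ of $W$. For $0\le i\le n$, put $W_i=W/(Rw_1+\cdots+Rw_i)$, and let $\varphi_i\colon G\to W_i$ be the induced map. Let $L_i,s_i,h_i,\sigma_i$ be the invariants of $(\varphi_i,N)$. Since $W_n=0$, we have $s_n=\sigma_n=0$.

The module $\coker\varphi_i\otimes N$ is the sum of the images of the $n-i$ modules $w_{i+1}\otimes N,\dots,w_n\otimes N$. One of these images has length at least $L_i/(n-i)$. Choosing the order of the basis one step at a time, we may assume that it is the first one. Then $L_{i+1}\le\frac{n-i-1}{n-i}L_i$, and hence
\begin{equation}\label{eq:greedy}
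L_i\le\frac{n-i}{n}\,L\qquad(0\le i\le n).
\end{equation}

For $i<n$, multiplication by $w_{i+1}$ on $\Sym(W_i)$ gives a termwise split exact sequence
\[
0\to K_{j-1}(\varphi_i)\to K_j(\varphi_i)\to K_j(\varphi_{i+1})\to0.
\]
Write $H_{m,j}^{(i)}=H_m(K_j(\varphi_i)\otimes N)$. For $j=2$ and $j=3$, we obtain exact sequences of finite length modules
\begin{gather}
H_{1,2}^{(i)}\to H_{1,2}^{(i+1)}\to H_{0,1}^{(i)}\to H_{0,2}^{(i)}\to H_{0,2}^{(i+1)}\to0,\label{eq:les2}\\
H_{1,2}^{(i)}\to H_{1,3}^{(i)}\to H_{1,3}^{(i+1)}\to H_{0,2}^{(i)}\to H_{0,3}^{(i)}\to H_{0,3}^{(i+1)}\to0.\label{eq:les3}
\end{gather}
The module $H_{0,1}^{(i)}$ has length $L_i$. So \eqref{eq:les2} gives
\begin{equation}\label{eq:step2}
s_i\le s_{i+1}+L_i
\qquad\text{and}\qquad
h_{i+1}-s_{i+1}\le h_i-s_i+L_i,
\end{equation}
while \eqref{eq:les3} gives
\begin{equation}\label{eq:step3}
\sigma_i-\sigma_{i+1}\le h_i-s_i.
\end{equation}

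Summing the first inequality in \eqref{eq:step2} and using \eqref{eq:greedy}, we get $s\le\sum_{i<n}L_i\le\frac{n+1}2L$. The second inequality in \eqref{eq:step2} gives $h_i-s_i\le h-s+L_0+\cdots+L_{i-1}$. Summing \eqref{eq:step3} therefore yields
\[
\sigma\le n(h-s)+\sum_{i=0}^{n-1}(n-1-i)L_i
\le n(h-s)+\frac Ln\sum_{i=0}^{n-1}(n-1-i)(n-i).
\]
The last sum equals $(n-1)n(n+1)/3$.
\end{proof}

For the rest of this section, $R$ is a complete local ring of dimension three with canonical module $\omega$, and $M$ is a nonzero module of finite length and finite projective dimension. We write its minimal free resolution as
\[
F\colon\quad 0\to F_3\xrightarrow{\partial_3}F_2\xrightarrow{\partial_2}F_1\xrightarrow{\partial_1}F_0\to0,
\]
and we put
\[
b_i=\rank F_i,\qquad r=b_1-b_0=b_2-b_3.
\]
The ideal of maximal minors of $\partial_1$ is $\m$-primary and has height at most $r+1$, so $r\ge2$.

The next lemma joins the Koszul strands attached to the two ends of $F$ into a single complex whose Euler characteristic we know.

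\begin{lemma}\label{lem:splice}
For each $j\ge1$ there is a finite free complex $C$ in degrees $0,\dots,2j+1$, with finite length homology, such that:
\begin{enumerate}[label=(\alph*)]
\item the part of $C$ in degrees at most $j$ is $K_j(\partial_1)$;
\item the part of $C^\dagger$ in degrees at most $j$ is isomorphic to $K_j(\partial_3^*)$;
\item $\displaystyle\chi(C)=\sum_{i=1}^j(-1)^{j-i}\binom r{j-i}\chi(\bS^iF)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q=(F_1\to F_0)$ and $P=(F_3\to F_2)$, both in degrees $1$ and $0$. The map $\partial_2$ defines a chain map $P[1]\to Q$ whose cone is isomorphic to $F$. Its mapping cylinder $Q'\simeq Q$ fits into an exact sequence of finite free complexes
\[
0\to P[1]\to Q'\to F\to0.
\]
By Proposition \ref{prop:DP}(d), the complex $C'=\bS^jQ'/\bS^j(P[1])$ has a filtration with quotients homotopy equivalent to $\bS^{j-i}(P[1])\otimes\bS^iF$, for $1\le i\le j$. Each of these has finite length homology, and so does $C'$.

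By Proposition \ref{prop:DP}(b) and (c), we have $\bS^m(P[1])\simeq K_m(\partial_3^*)^\dagger[m]$. The alternating rank of $K_m(\partial_3^*)^\dagger$ is the coefficient of $z^m$ in $(1+z)^{b_2}(1+z)^{-b_3}$, which is $\binom rm$. So $\bS^m(P[1])$ has alternating rank $(-1)^m\binom rm$. By \eqref{eq:rank}, $\chi(C')$ is the sum in (c).

We also have $\bS^jQ'\simeq K_j(\partial_1)$. Under these homotopy equivalences, the inclusion $\bS^j(P[1])\subseteq\bS^jQ'$ becomes a chain map
\[
K_j(\partial_3^*)^\dagger[j]\longrightarrow K_j(\partial_1).
\]
Let $C$ be its cone, so that $C\simeq C'$. The source of the map lies in degrees $j,\dots,2j$ and the target lies in degrees $0,\dots,j$. Thus $C$ consists of $K_j(\partial_1)$ in degrees $0,\dots,j$ and a shift of $K_j(\partial_3^*)^\dagger$ in degrees $j+1,\dots,2j+1$. This proves (a) and (b).
\end{proof}

To shorten the formulas, put
\[
\ell=\ell(M),\qquad \ell^\dagger=\ell(M^\dagger),\qquad u=r-3.
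\]
Let $s,h,\sigma$ be the invariants of $(\partial_1,R)$, and let $s',h',\sigma'$ be those of $(\partial_3^*,\omega)$.

\begin{prop}\label{prop:two}
We have $h'=h$, and
\begin{align}
s+s'-h&=\ell^\dagger-u\ell,\label{eq:quadratic}\\
\sigma+\sigma'&\ge u\ell^\dagger-\frac{u(u-1)}2\,\ell.\label{eq:cubic}
\end{align}
\end{prop}

\begin{proof}
Let $C$ be the complex of Lemma \ref{lem:splice}. By Proposition \ref{prop:duality}, its homology lies in degrees $0,\dots,2j-2$. Combining that proposition with Lemma \ref{lem:splice}(a) and (b), for $0\le i\le j-1$ we get
\[
\ell(H_i(C))=\ell\big(H_i(K_j(\partial_1))\big)
\quad\text{and}\quad
\ell(H_{2j-2-i}(C))=\ell\big(H_i(K_j(\partial_3^*)\otimes\omega)\big).
\]

Take $j=2$. Then $H_0(C)$ has length $s$, the module $H_1(C)$ has length $h=h'$, and $H_2(C)$ has length $s'$. By Lemmas \ref{lem:splice}(c) and \ref{lem:euler},
\[
s-h+s'=\chi(\bS^2F)-r\ell=(3\ell+\ell^\dagger)-r\ell=\ell^\dagger-u\ell.
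\]

Now take $j=3$. Then $\chi(C)=\ell(H_2(C))-\sigma-\sigma'$. On the other hand, the same two lemmas give
\[
\chi(C)=(6\ell+3\ell^\dagger)-r(3\ell+\ell^\dagger)+\binom r2\ell=\frac{u(u-1)}2\,\ell-u\ell^\dagger.
\]
Since $\ell(H_2(C))\ge0$, this proves \eqref{eq:cubic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We may assume that $R$ is complete, since the conclusion $M\cong R/(\vecx)$ just says that $b_0=1$ and $b_1=3$. Put
\[
t=b_0+b_3\ge2,\qquad w=u+t.
\]
Since $\beta(M)=2(r+t)$, we have $w=\beta(M)/2-3\ge1$.

We apply Lemma \ref{lem:flag} to $(\partial_1,R)$ and to $(\partial_3^*,\omega)$. The rank $n$ is $b_0$ in the first case and $b_3$ in the second. In both cases $L=\ell$, by Proposition \ref{prop:duality}. By \eqref{eq:quadratic},
\[
h-s=s'+u\ell-\ell^\dagger\qquad\text{and}\qquad h'-s'=s+u\ell-\ell^\dagger.
\]
Therefore
\begin{align*}
\sigma+\sigma'
&\le t(u\ell-\ell^\dagger)+b_0s'+b_3s+\frac{b_0^2+b_3^2-2}{3}\,\ell\\
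&\le t(u\ell-\ell^\dagger)+\Big(b_0b_3+\frac t2+\frac{b_0^2+b_3^2-2}{3}\Big)\ell\\
&\le t(u\ell-\ell^\dagger)+\Big(\frac{5t^2}{12}+\frac t2-\frac23\Big)\ell.
\end{align*}
The second line uses the bounds $s\le(b_0+1)\ell/2$ and $s'\le(b_3+1)\ell/2$. The third uses
\[
b_0b_3+\frac{b_0^2+b_3^2}{3}=\frac{t^2+b_0b_3}{3}\le\frac{5t^2}{12}.
\]
Comparing with \eqref{eq:cubic}, we obtain
\[
w\,\ell^\dagger\le\Big(\frac{u(u-1)}2+tu+\frac{5t^2}{12}+\frac t2-\frac23\Big)\ell.
\]
Adding $w\ell$ to both sides and using $w=u+t$ and $r=u+3$, this becomes
\begin{equation}\label{eq:final}
w(\ell+\ell^\dagger)\le\frac{w(w+3)}2\,\ell-\Big(r+\frac{t^2}{12}-\frac73\Big)\ell.
\end{equation}
Since $r\ge2$ and $t\ge2$, the number $r+t^2/12-7/3$ is nonnegative, and it is zero only when $r=t=2$. Dividing by $w$ and applying Lemma \ref{lem:euler}, we conclude that
\[
2\chi_\infty(M)=\ell+\ell^\dagger\le\frac{w+3}2\,\ell=\frac{\beta(M)}4\,\ell.
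\]

If equality holds, then $r=t=2$. So $b_0=1$ and $b_1=3$, and $M$ is the quotient of $R$ by a system of parameters. Conversely, such a quotient is resolved by a Koszul complex, so that $\beta(M)=8$ and $M^\dagger\cong M$. Equality then holds.
\end{proof}

\section{Multiplicity bounds Dutta multiplicity from below}\label{sec:lower}

We first treat complexes over a power series ring whose differentials vanish to high order. Frobenius and a Noether normalization will then reduce Theorem \ref{thm:C} to this case.

\begin{lemma}\label{lem:regular}
Let $A=k[\![x_1,x_2,x_3]\!]$, with maximal ideal $\n$. Let $G$ be a finite free $A$-complex in degrees $0,\dots,3$ with finite length homology, and put $g_i=\rank G_i$. Suppose that the entries of the differentials of $G$ lie in $\n^m$, where $m\ge1$. Then for all integers $t_1\in[0,m]$ and $t_2\in[2m,3m]$,
\[
2\chi(G)\ge\sum_{i=1}^3(-1)^{i-1}g_i\sum_{t=1}^{im}(t-t_1)(t-t_2).
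\]
\end{lemma}

\begin{proof}
Let $f\colon\PP^1_k\times\PP^1_k\to\PP^2_k$ be multiplication of binary linear forms. It is finite and flat of degree two, and $f^*\cO(1)=\cO(1,1)$. Following \cite{ES}, let $\cE=f_*\cO(t_1-1,t_2-1)$, a vector bundle of rank two. By the K\"unneth formula, $\chi(\cE(-t))=(t-t_1)(t-t_2)$, and
\begin{equation}\label{eq:supernatural}
H^q(\PP^2_k,\cE(-t))\ne0\quad\text{only if}\quad
\begin{cases}
q=0\text{ and }t<t_1,\text{ or}\\
q=1\text{ and }t_1<t<t_2,\text{ or}\\
q=2\text{ and }t>t_2.
\end{cases}
\end{equation}

Let $Y$ be the blowup of $\Spec A$ at $\n$, with exceptional divisor $X$. The natural map $\pi\colon Y\to\PP^2_k$ restricts to an isomorphism on $X$, and $\pi^*\cO(1)=\n\cO_Y=\cO_Y(-X)$. Put $\cV=\pi^*\cE$. For every integer $t$ there is an exact sequence
\begin{equation}\label{eq:layer}
0\to\cV((t-1)X)\to\cV(tX)\to\cE(-t)\to0.
\end{equation}
We draw two conclusions from \eqref{eq:supernatural} and \eqref{eq:layer}.
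\begin{enumerate}[label=(\roman*)]
\item $H^q(Y,\cV(vX))=0$ if $q=1$ and $v\le t_1$, if $q=2$ and $v\le t_2$, or if $q\ge3$. This holds for $v\ll0$ by Serre vanishing, and it follows in the stated range by increasing induction on $v$.
\item $H^q_X(Y,\cV(vX))=0$ if $q=0$, if $q=1$ and $v\ge t_1$, or if $q=2$ and $v\ge t_2$. Indeed, this group is the colimit over $v'$ of $H^{q-1}(Y,\cV(v'X)/\cV(vX))$, and each of these quotient sheaves is filtered by sheaves $\cE(-t)$ with $t>v$.
\end{enumerate}

The entries of the differentials of $G$ are sections of $\cO_Y(-mX)$. So the sheaves
\[
\cG_i=G_i\otimes_A\cV(imX)
\]
form a complex $\cG$ that contains $G\otimes_A\cV$ and agrees with it away from $X$. In particular, $\cG$ is exact away from $X$. Hence its hypercohomology $\mathbb H^*(Y,\cG)$ has finite length and equals $\mathbb H_X^*(Y,\cG)$. In the spectral sequences converging to these two groups, $H^q(Y,\cG_i)$ and $H^q_X(Y,\cG_i)$ contribute to cohomological degree $q-i$. By the choice of $t_1$ and $t_2$, (i) shows that $H^q(Y,\cG_i)=0$ for $q>i$, and (ii) shows that $H^q_X(Y,\cG_i)=0$ for $q<i$. Thus $\mathbb H^*(Y,\cG)$ is concentrated in degree zero, and
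\[
\chi(Y,\cG)\ge0.
\]

It remains to compute this number. Since $A$ is regular, $R\Gamma(Y,\cV)$ is quasi-isomorphic to a finite free complex, and its alternating rank is $\rank\cV=2$. By the projection formula and \eqref{eq:rank}, we get $\chi(Y,G\otimes_A\cV)=2\chi(G)$. The degree $i$ term of $\cG/(G\otimes_A\cV)$ is filtered by the sheaves $\cE(-t)^{\oplus g_i}$ for $1\le t\le im$. Therefore
\[
\chi(Y,\cG)=2\chi(G)+\sum_{i=1}^3(-1)^ig_i\sum_{t=1}^{im}(t-t_1)(t-t_2),
\]
and the lemma follows.
\end{proof}

We now fix the setting for Theorem \ref{thm:C}. We may assume that $R$ is complete, with infinite coefficient field $k$. Choose a reduction $(\vecx)=(x_1,x_2,x_3)$ of $\m$, and let $A=k[\![\vecx]\!]\subseteq R$, with maximal ideal $\n$. Since $R$ is Cohen--Macaulay, it is a free $A$-module of rank $e=e(R)$. As before, $F$ is the minimal free resolution of $M$ and $b_i=\rank F_i$.

\begin{proof}[Proof of Theorem \ref{thm:C} in characteristic $p$]
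Choose $c$ with $\m^{c+1}=(\vecx)\m^c$. Let $q>c$ be a power of $p$ and put $m=q-c$. The entries of the differentials of $F^{[q]}$ lie in $\m^q\subseteq\n^mR$. So, viewed over $A$, the complex $F^{[q]}$ satisfies the hypotheses of Lemma \ref{lem:regular}, with $g_i=eb_i$. Lengths over $A$ and over $R$ agree.

The polynomial $v^2-3v+\frac53$ has one root $v_1$ in $(0,1)$ and one root $v_2$ in $(2,3)$. Take $t_1=\lfloor v_1m\rfloor$ and $t_2=\lfloor v_2m\rfloor$. As $q\to\infty$,
\[
\frac1{q^3}\sum_{t=1}^{im}(t-t_1)(t-t_2)\longrightarrow\int_0^i\Big(v^2-3v+\frac53\Big)dv.
\]
For $i=1,2,3$, the integral equals $\frac12$, $0$, $\frac12$. Dividing the inequality of Lemma \ref{lem:regular} by $q^3$ and passing to the limit, we get
\[
2\chi_\infty(M)\ge\frac{e(b_1+b_3)}2=\frac{e\,\beta(M)}4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C} in characteristic $0$]
By Lemma \ref{lem:euler}, it suffices to construct a three-dimensional ring of positive characteristic and a module over it with the same values of $e(R)$, $b_i$, $\ell(M)$, and $\ell(M^\dagger)$.

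Choose an $A$-basis $1,y_2,\dots,y_e$ of $R$ with $y_i\in\m$, and choose $N$ such that the ideal $J=(x_1^N,x_2^N,x_3^N)$ kills $M$. Consider the following data:
\begin{enumerate}[label=(\alph*)]
\item the multiplication table of the commutative $A$-algebra $R$;
\item the matrices of the complex $F$;
\item null homotopies for multiplication by $x_1^N$, $x_2^N$, and $x_3^N$ on $F$;
\item equations of integral dependence over $(\vecx)R$ for each $y_i$ and for each entry of the matrices in (b), with the $j$-th coefficient of each equation written as an $R$-linear combination of the monomials of degree $j$ in $\vecx$.
\end{enumerate}
In coordinates, these data are a solution in $A$ of a finite system of polynomial equations over $\mathbb Z[\vecx]$. By Artin approximation \cite{A}, the system has a solution in the henselization of $k[\vecx]_{(\vecx)}$ that is congruent to the given one modulo $J$.

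The new solution lies in an \'etale neighborhood of the origin in $\mathbb A^3_k$. This pointed neighborhood is defined and \'etale over some finitely generated subring $D$ of $k$. So the power series expansions of the new solution lie in $D[\![\vecx]\!]$. We obtain a free $D[\![\vecx]\!]$-algebra $R_D$ of rank $e$ and a complex $F_D$ over it, equipped with data as in (c) and (d). By (c), the ideal $J$ kills $H_0(F_D)$ and $H_0(F_D^\dagger)$. These are therefore finitely generated $D$-modules, and they can be computed modulo $J$. The congruence then gives
\[
H_0(F_D)\otimes_Dk\cong M\qquad\text{and}\qquad H_0(F_D^\dagger)\otimes_Dk\cong M^\dagger.
\]
After inverting one nonzero element of $D$, we may assume that these two $D$-modules are free, of ranks $\ell(M)$ and $\ell(M^\dagger)$.

Let $\kappa$ be the residue field of a maximal ideal of $D$. It is a finite field. Put $R_\kappa=R_D\otimes_D\kappa$ and $F_\kappa=F_D\otimes_D\kappa$. The ring $R_\kappa$ is free of rank $e$ over $\kappa[\![\vecx]\!]$. By (d), it is local with residue field $\kappa$, and $(\vecx)$ is a reduction of its maximal ideal. So it is Cohen--Macaulay of dimension three and multiplicity $e$. The complex $F_\kappa$ is minimal by (d) and has finite length homology by (c). By Proposition \ref{prop:duality}, it is the minimal free resolution of $M_\kappa=H_0(F_\kappa)$. Finally, $\ell(M_\kappa)=\ell(M)$ and $\ell(M_\kappa^\dagger)=\ell(M^\dagger)$ by the freeness arranged above.
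\end{proof}

\section{The length conjecture holds in dimension three}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We may assume that $M$ has finite length, so that $R$ is Cohen--Macaulay. Let $d=\dim R$. If $d=3$, then Theorems \ref{thm:C} and \ref{thm:B} give
\[
\beta(M)\,e(R)\le8\chi_\infty(M)\le\beta(M)\,\ell(M).
\]
Hence $\ell(M)\ge e(R)$. If equality holds, then Theorem \ref{thm:B} shows that $M$ is cyclic with three minimal relations.

If $d<3$, regard $M$ as a module over $R'=R[\![z_1,\dots,z_{3-d}]\!]$ killed by the variables $z_i$. Its minimal free resolution over $R'$ is the tensor product of its resolution over $R$ with the Koszul complex on the $z_i$. Since $e(R')=e(R)$, the case $d=3$ gives $\ell(M)\ge e(R)$. If equality holds, then $M$ is cyclic with $d$ minimal relations over $R$.

So in every case, equality forces $M\cong R/(\vecx)$ for a system of parameters $\vecx$. The length of $R/(\vecx)$ is the multiplicity of the ideal $(\vecx)$. By Rees's theorem \cite{Re}, this equals $e(R)$ if and only if $(\vecx)$ is a reduction of $\m$.
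\end{proof}

We close with two consequences. The first has no restriction on the dimension of the ring. For a finitely generated module $M$, we write $e(M)$ for its multiplicity with respect to $\m$, computed in dimension $\dim M$.

\begin{corollary}\label{cor:perfect}
Let $R$ be a Cohen--Macaulay local ring containing a field, and let $M$ be a nonzero perfect $R$-module of grade at most three. Then $e(M)\ge e(R)$. In particular, $e(R/I)\ge e(R)$ for every perfect ideal $I$ of height at most three.
\end{corollary}

\begin{proof}
We may assume that the residue field is infinite. The module $M$ is Cohen--Macaulay. Let $\vecx$ be a sequence of $\dim M$ general elements of $\m$. Then $\vecx$ is regular on both $R$ and $M$, and $e(M)=\ell(M/\vecx M)$. The module $M/\vecx M$ has finite projective dimension over $R/(\vecx)$, and the dimension of this ring is the grade of $M$. By Theorem \ref{thm:A}, we get $e(M)\ge e(R/(\vecx))\ge e(R)$.
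\end{proof}

If $N$ is an Ulrich module, then $\ell(M\otimes N)\ge\ell(N/\m N)=e(N)$ for every nonzero module $M$ of finite length. This inequality is how Ulrich modules enter the study of Conjecture \ref{conj:length}. When $M$ has finite projective dimension, it turns out to hold for every maximal Cohen--Macaulay module.

\begin{corollary}
Let $R$ be a local ring of dimension at most three containing a field, and let $M$ be a nonzero module of finite length and finite projective dimension. Then $\ell(M\otimes_RN)\ge e(N)$ for every nonzero maximal Cohen--Macaulay module $N$.
\end{corollary}

\begin{proof}
The trivial extension $S=R\ltimes N^{\oplus n}$ is a Cohen--Macaulay local ring of multiplicity $e(R)+ne(N)$. The resolution of $M$ remains acyclic after tensoring with $S$, so $M\otimes_RS$ has finite projective dimension over $S$. Theorem \ref{thm:A} gives
\[
\ell(M)+n\,\ell(M\otimes_RN)\ge e(R)+n\,e(N).
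\]
Divide by $n$ and let $n\to\infty$.
\end{proof}

\begin{remark}\label{rem:open}
The hypothesis that $R$ contains a field is used only in Theorem \ref{thm:C}. A proof of that inequality in mixed characteristic would give Theorem \ref{thm:A} for all local rings of dimension at most three. In dimension $d$, the natural analogue of Theorem \ref{thm:B} is $2^d\chi_\infty(M)\le\beta(M)\ell(M)$. We do not know whether this holds for $d\ge4$. Our proof uses $d=3$ in two places: only two local Chern characters contribute in Lemma \ref{lem:euler}, and the resolution is made of two complexes of length one in Lemma \ref{lem:splice}.
\end{remark}

\end{document}
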